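# Untwisting Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazlov, Berenstein, Jones-Healey and McGaw proved that the negative braided Cherednik algebra of the mystic partner of $G(m,p,n)$ is a cocycle twist of the rational Cherednik algebra of $G(m,p,n)$. We prove that over $\mathbb C$ the two algebras are always isomorphic. This was known when $m/p$ is even. We also determine exactly over which fields of characteristic zero the isomorphism exists. We then decide, for every complex reflection group, which Hopf cocycle twists of its Cherednik algebra are again Cherednik algebras, allowing twists by any group of linear symmetries whose identity component is a torus. They are precisely the twists that keep the ring of polynomial invariants commutative. As an application, we determine which braided Cherednik algebras, with arbitrary braiding parameters, are rational Cherednik algebras.

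## 1. Introduction

Isomorphisms and Morita equivalences are linear over the ground field $k$, which has characteristic zero. We write $\mathbf i=\sqrt{-1}$.

### 1.1. The algebras

Let $W\subset GL(V)$ be a finite reflection group over $k$, let $\hbar\in k$, and let $c$ be a class function on the reflections. The rational Cherednik algebra $H_{\hbar,c}(W)$ is the quotient of $T(V\oplus V^*)\rtimes W$ by
$$[x,x']=[y,y']=0,\qquad [y,x]=\hbar\langle y,x\rangle-\sum_s c(s)\langle y,x-sx\rangle s\qquad(x,x'\in V,\ y,y'\in V^*).$$
By the PBW theorem [EG], it equals $S(V)\otimes kW\otimes S(V^*)$ and has associated graded algebra $S(V\oplus V^*)\rtimes W$. It is $\mathbb Z$-graded by $\deg V=1$, $\deg W=0$, $\deg V^*=-1$.

Let $m$ be even, $p\mid m$ and $n\ge2$, and suppose that $k$ contains the group $\mu_m$ of all $m$-th roots of unity. Among the monomial $n\times n$ matrices with nonzero entries in $\mu_m$, consider two subgroups:

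* $G=G(m,p,n)$, where the product of the nonzero entries lies in $\mu_{m/p}$;
* its *mystic partner* $\underline G$, where the determinant lies in $\mu_{m/p}$.

Let $x_i$ and $y_i$ be dual bases of $V=k^n$ and $V^*$. The following maps fix all basis vectors not shown:
$$s_{ij}^{(\epsilon)}:(x_i,x_j)\mapsto(\epsilon^{-1}x_j,\epsilon x_i),\qquad \sigma_{ij}^{(\epsilon)}:(x_i,x_j)\mapsto(\epsilon^{-1}x_j,-\epsilon x_i),\qquad t_i^{(\zeta)}:x_i\mapsto\zeta x_i .$$
Put $t_i=t_i^{(-1)}$. Below, $i\neq j$, the index $\epsilon$ runs over $\mu_m$, and $\zeta$ runs over $\mu_{m/p}\setminus\{1\}$. Let $H(G)$ be the rational Cherednik algebra with relations
$$y_ix_j-x_jy_i=c_1\sum_\epsilon\epsilon s_{ij}^{(\epsilon)},\qquad y_ix_i-x_iy_i=\hbar-c_1\sum_{j\ne i}\sum_\epsilon s_{ij}^{(\epsilon)}-\sum_\zeta c_\zeta t_i^{(\zeta)}.\tag{1}$$

The *negative braided Cherednik algebra* $\underline H(\underline G)$ of [BB1] is generated by $\underline G$ and elements $\underline x_i,\underline y_i$. Distinct $\underline x_i$ anticommute, distinct $\underline y_i$ anticommute, $\underline G$ acts on them by conjugation as on $V$ and $V^*$, and
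$$\underline y_i\underline x_j+\underline x_j\underline y_i=-c_1\sum_\epsilon\epsilon \sigma_{ij}^{(\epsilon)},\qquad \underline y_i\underline x_i-\underline x_i\underline y_i=\hbar-c_1\sum_{j\ne i}\sum_\epsilon \sigma_{ij}^{(\epsilon)}-\sum_\zeta c_\zeta t_i^{(\zeta)}.\tag{2}$$
In the notation of [BBJM] its parameter is $-c$. The $\underline x_i$ and the $\underline y_i$ generate skew polynomial rings $S_{-1}(V)$ and $S_{-1}(V^*)$.

For $\hbar=0$, each of the two algebras has a finite-dimensional *restricted* quotient. It is obtained by killing the invariants without constant term in its two polynomial or skew polynomial subalgebras.

### 1.2. Previous results

The main theorem of Bazlov, Berenstein, Jones-Healey and McGaw [BBJM, Theorem 5.2] says that, over $\mathbb C$, the algebra $\underline H(\underline G)$ is a twist of $H(G)$ by a cocycle on $(\mathbb Z/2)^n$.

The strongest subsequent results known to me are due to Bazlov and Jones-Healey [BJ].

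* If $m/p$ is **even**, then $\underline H(\underline G)\cong H(G)$. The proof uses a theorem of Kulish and Mudrov [KM], which requires the whole twisting group to act by inner automorphisms. For odd $m/p$ we have $t_i\notin G$, and that argument does not apply.
* There is a pair of 64-dimensional restricted algebras in rank two that are isomorphic over $\mathbb C$ but not over $\mathbb Q$. The authors raise the question of how twisting interacts with arithmetic.

For the group algebras alone, $\mathbb C\underline G\cong\mathbb CG$ holds for all $m/p$, by Bazlov and Berenstein [BB2].

### 1.3. New results

**Theorem A.** *Let $k,m,p,n$ be as above and let the parameters be arbitrary. Then $\underline H(\underline G)\cong H(G)$ if and only if*
$$m/p\text{ is even},\qquad\text{or}\qquad n\not\equiv2\pmod 4,\qquad\text{or}\qquad \mathbf i\in k.\tag{3}$$

1. *If (3) holds, there is an explicit $\mathbb Z$-graded isomorphism $\Phi$. It maps $k\underline G$ onto $kG$ and $S_{-1}(V)\rtimes\underline G$ onto $S(V)\rtimes G$, and likewise for $V^*$. For $\hbar=0$ it induces an isomorphism of the restricted algebras.*
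2. *If (3) fails, then $\underline H(\underline G)$ is not Morita equivalent to any rational Cherednik algebra over $k$. For $\hbar=0$ the two restricted algebras are not Morita equivalent either.*

The new content is the case of odd $m/p$, which includes type $D_n$.

The next theorem treats all reflection groups and general twists, including twists by nonabelian groups. We write $A_J$ for the twist of an algebra $A$ by a Hopf 2-cocycle $J$; the definition is recalled in §3.

**Theorem B.** *Let $W\subset GL(V)$ be a complex reflection group and $H=H_{\hbar,c}(W)$. Let $K\subset GL(V)$ be a closed subgroup that normalises $W$ and preserves $c$, and whose identity component is a torus, possibly trivial. For a Hopf 2-cocycle $J$ on $\mathcal O(K)$, the following are equivalent.*

* *(a) $H_J\cong H$.*
* *(b) $H_J$ is Morita equivalent to a rational Cherednik algebra, of any group and with any parameters.*
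* *(c) The twisted invariant ring $(S(V)^W)_J$ is commutative.*
* *(d) $J$ is symmetric on $\mathcal O(K/(K\cap W))$.*

If $V^W=0$, the hypothesis on the identity component is automatic. Indeed, that component centralises $W$, and $V$ is a multiplicity-free $W$-module. In this case Theorem B covers every twist by linear symmetries. For the twist of [BBJM], the group $K/(K\cap W)$ has order at most 2, so (d) always holds.

The implication (d)$\Rightarrow$(a) comes from Theorem 3.2, which applies to arbitrary algebras. It extends the Kulish–Mudrov construction to the situation where only a normal subgroup acts by inner automorphisms.

Theorem C, in §5, applies these results to braided Cherednik algebras with arbitrary braiding parameters.

## 2. Proof of Theorem A

In this section $H=H(G)$ and $\underline H=\underline H(\underline G)$.

### 2.1. The twist

The matrices $t_i$ normalise $G$ and act on $H$ by automorphisms. For $\alpha\in\mathbb F_2^n$, let $H_\alpha$ be the subspace on which each $t_i$ acts by $(-1)^{\alpha_i}$. The degrees of the generators are as follows:

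* $x_i$ and $y_i$ have degree $\mathbf e_i$, the $i$-th basis vector;
* diagonal matrices have degree $0$;
* $s=s_{ij}^{(\epsilon)}$ has components $s(1+t_it_j)/2$ of degree $0$ and $s(1-t_it_j)/2$ of degree $\mathbf e_i+\mathbf e_j$.

Together with the $\mathbb Z$-grading this gives $H=\bigoplus H_{\alpha,d}$. Put $|\alpha|=\sum\alpha_i\in\mathbb F_2$. Since $t_1\cdots t_n=-1$, only pairs with $d\equiv|\alpha|\pmod 2$ occur. Define
$$a\star b=(-1)^{\sum_{i>j}\alpha_i\beta_j}\,ab\qquad(a\in H_\alpha,\ b\in H_\beta).$$

**Proposition 2.1** ([BBJM]). *There is an isomorphism $\phi:\underline H\to(H,\star)$ that fixes diagonal matrices and satisfies*
$$\phi(\underline x_i)=x_i,\qquad\phi(\underline y_i)=y_i,\qquad \phi(\sigma_{ij}^{(\epsilon)})=\begin{cases}s_{ij}^{(-\epsilon)}&i<j,\\ s_{ij}^{(\epsilon)}&i>j.\end{cases}$$
*It identifies the three factors of the PBW decompositions.*

This is proved in [BBJM, §5] for $k=\mathbb C$ and $\hbar=1$, and the general case follows. The restrictions of $\phi$ to $S_{-1}(V)\rtimes\underline G$ and $S_{-1}(V^*)\rtimes\underline G$ involve no parameters and are defined over $\mathbb Q(\mu_m)$. They are therefore isomorphisms onto the corresponding twisted subalgebras over $k$. Next, $y_i\star x_j+x_j\star y_i$ equals $[y_i,x_j]$ for $i<j$ and $-[y_i,x_j]$ for $i>j$, while $y_i\star x_i-x_i\star y_i=[y_i,x_i]$. So $\phi$ turns (2) into (1). Bijectivity follows from the PBW theorem for $H$.

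Let $e\in kG$ and $\underline e\in k\underline G$ be the averaging idempotents. The augmentation $\varepsilon:kG\to k$ vanishes in nonzero degrees, so it is also a character of $(kG,\star)$. Checking on generators shows that $\varepsilon\phi$ is the augmentation of $k\underline G$. Since $a\star e=\varepsilon(a)e$ for $a\in kG$, we get $\phi(\underline e)=e$.

A polynomial or skew polynomial is invariant exactly when it commutes with the averaging idempotent, and $e$ has degree $0$. So $\phi$ identifies the invariants. A graded subspace generates the same ideal for both products, so $\phi$ also identifies the ideals defining the restricted algebras.

### 2.2. Construction of the isomorphism

We use a Jordan–Wigner type substitution, corrected by a coboundary so that it stays inside $H$.

Suppose we are given a bilinear form $\Sigma$ on $\mathbb F_2^n$ and a $k^\times$-valued function $f$ on the group of pairs $(\alpha,d)$ with $d\equiv|\alpha|$, such that
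$$f(\alpha,d)f(\beta,d')=(-1)^{\Sigma(\alpha,\beta)}f(\alpha+\beta,d+d').\tag{4}$$
Put
$$B(\alpha,\beta)=\sum_{i>j}\alpha_i\beta_j+\Sigma(\alpha,\beta),\qquad u_\alpha=\prod_jt_j^{B(\alpha,\mathbf e_j)}.$$
Suppose also that every $u_\alpha$ lies in $G$. Define
$$\eta(a)=f(\alpha,d)\,a\,u_\alpha\qquad(a\in H_{\alpha,d}).$$
This is a bijection of each $H_{\alpha,d}$. For $b\in H_{\beta,d'}$ we have $u_\alpha b=(-1)^{B(\alpha,\beta)}bu_\alpha$, so (4) gives
$$\eta(a)\eta(b)=f(\alpha,d)f(\beta,d')(-1)^{B(\alpha,\beta)}ab\,u_{\alpha+\beta}=\eta(a\star b).$$
Thus $\eta:(H,\star)\to H$ is an isomorphism. It preserves every bigraded subspace that is stable under right multiplication by $G$. Hence $\Phi=\eta\phi$ has all the properties in Theorem A(1), and $\Phi(\underline e)=e$.

It remains to choose $\Sigma$ and $f$. If $m/p$ is even, then all $t_j$ lie in $G$, and we take $\Sigma=0$, $f=1$.

In general, let $\mathrm{Ev}$ and $\mathrm{Od}$ be the sets of even and odd indices in $\{1,\dots,n\}$, and let $\mathbf 1=(1,\dots,1)$. A product of an even number of the $t_j$ lies in $G$, so it suffices that $B(\alpha,\mathbf 1)=0$ for all $\alpha$. This condition reads
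$$\Sigma(\alpha,\mathbf 1)=\sum_{i\in \mathrm{Ev}}\alpha_i.\tag{5}$$
For a set $I$ of indices put
$$Q_I(\alpha)=\sum_{i<j\text{ in }I}\alpha_i\alpha_j,\qquad \Sigma_I(\alpha,\beta)=\sum_{i\ne j\text{ in }I}\alpha_i\beta_j.$$
Then $Q_I(\alpha+\beta)=Q_I(\alpha)+Q_I(\beta)+\Sigma_I(\alpha,\beta)$ and $\Sigma_I(\alpha,\mathbf 1)=(|I|-1)\sum_{i\in I}\alpha_i$. The following choices satisfy (4) and (5).

| Case | $\Sigma(\alpha,\beta)$ | $f(\alpha,d)$ |
|---|---|---|
| $\mathbf i\in k$ | $\sum_{i\in \mathrm{Ev}}\alpha_i\beta_i$ | $\mathbf i^{\#\{i\in \mathrm{Ev}\,:\,\alpha_i=1\}}$ |
| $n\equiv0,1 \pmod 4$ | $\Sigma_{\mathrm{Ev}}(\alpha,\beta)$ | $(-1)^{Q_{\mathrm{Ev}}(\alpha)}$ |
| $n\equiv3\pmod 4$ | $\Sigma_{\mathrm{Od}}(\alpha,\beta)+\lvert\alpha\rvert\lvert\beta\rvert$ | $(-1)^{Q_{\mathrm{Od}}(\alpha)+d(d-1)/2}$ |

The first row is checked coordinate by coordinate. In the second row, $|\mathrm{Ev}|$ is even. In the third row, $|\mathrm{Od}|$ is even and $|\mathbf 1|=1$, which gives (5). There (4) follows from $\binom{d+d'}2=\binom d2+\binom{d'}2+dd'$ and $dd'\equiv|\alpha||\beta|$. This proves part (1).

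When $\mathbf i\in k$, the resulting formulas are as follows. Put $v_j=t_1\cdots t_{j-1}$ for odd $j$, and $v_j=\mathbf i\,t_1\cdots t_j$ for even $j$. Then $\Phi$ fixes diagonal matrices, and
$$\Phi(\underline x_j)=x_jv_j,\qquad\Phi(\underline y_j)=y_jv_j,\qquad \Phi(\sigma_{ij}^{(\epsilon)})=s_{ij}^{(-\epsilon)}\Big(\frac{1+t_it_j}2+\frac{1-t_it_j}2\,v_iv_j\Big)\quad(i<j).\tag{6}$$

### 2.3. The obstruction

Suppose that $m/p$ is odd, $n\equiv2\pmod4$ and $\mathbf i\notin k$. Then $m\equiv2\pmod 4$. Put $k'=k(\mathbf i)$.

**Lemma 2.2.** *The algebra $k'\underline G$ has more simple modules than $k\underline G$.*

*Proof.* The element $g=\sigma_{12}^{(1)}\sigma_{34}^{(1)}\cdots\sigma_{n-1,n}^{(1)}$ of $\underline G$ has order 4. The matrix $t_1t_3\cdots t_{n-1}$ conjugates $g$ to $g^{-1}$ and has determinant $(-1)^{n/2}=-1$.

An element of $G(m,1,n)$ commuting with $g$ permutes the pairs $\{1,2\},\{3,4\},\dots$. It is therefore the product of a block permutation matrix, of determinant 1, and a block diagonal matrix. Each diagonal block has the form $\epsilon\cdot1$ or $\epsilon\sigma_{12}^{(1)}$ with $\epsilon\in\mu_m$. So the determinant lies in $\mu_{m/2}$, a group of odd order.

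Consequently, every element of $G(m,1,n)$ conjugating $g$ to $g^{-1}$ has a determinant of even order. Since $m/p$ is odd, no such element lies in $\underline G$.

Some absolutely irreducible character $\chi$ of $\underline G$ therefore has $\chi(g)\ne\chi(g^{-1})$. These two values are conjugate elements of $\mathbb Z[\mathbf i]$, so $\mathbf i\in k(\chi)$. The field $k(\chi)$ is the centre of a simple factor of $k\underline G$, and this factor splits into two over $k'$. ∎

We use two published results.

* (Quillen [Q, §6, Theorem 7].) Let $A$ be an $\mathbb N$-filtered algebra with $F_0A$ semisimple and $\operatorname{gr}A$ noetherian of finite global dimension. Then $K_0(A)\cong K_0(F_0A)$.
* (Benard [Ben], Bessis [Bes].) If $W\subset GL(V)$ is a finite reflection group over $k$, then $k$ is a splitting field for $W$.

Quillen's theorem applies to $\underline H$ and to every rational Cherednik algebra, since their associated graded algebras are skew group algebras over polynomial or skew polynomial rings. By Lemma 2.2,
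$$\operatorname{rank}K_0(k'\otimes\underline H)>\operatorname{rank}K_0(\underline H).$$
For a rational Cherednik algebra the corresponding ranks are equal, because $kW$ is split. A Morita equivalence over $k$ extends to one over $k'$. Hence $\underline H$ is not Morita equivalent to a rational Cherednik algebra.

The restricted algebras are finite-dimensional and $\mathbb Z$-graded, and have triangular decompositions with middle factors $k\underline G$ and $kG$. Their simple modules correspond bijectively to those of the middle factor. This is the lowest weight argument of [Go], which works over any field. Namely, a simple module admits a grading, unique up to shift, and it is the unique graded simple quotient of the module induced from its lowest component. So the number of simple modules grows under $k\to k'$ for one restricted algebra and not for the other. This completes the proof of Theorem A. ∎

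**Remark 2.3 (a second parameter in rank two).** If $n=2$ and $p$ is even, one may replace $c_1$ in (2) by a class function of $\sigma_{ij}^{(\epsilon)}$, placed inside the sums. Over $\mathbb C$ the result is still a rational Cherednik algebra.

To see this, let $a(\epsilon)$ be the value of the function at $\sigma_{12}^{(\epsilon)}$. Put $\omega=(1+\mathbf i)/2$ and $z=t_1t_2$, and give $s_{12}^{(\epsilon)}$ the parameter $c(\epsilon)=\omega a(\epsilon)+\bar\omega a(-\epsilon)$. Define $\Phi$ by (6), so that $\Phi(\sigma_{12}^{(\epsilon)})=\omega s_{12}^{(\epsilon)}+\bar\omega s_{12}^{(-\epsilon)}$. The relations without parameters hold as before. The four left sides in (2) are sent to
$$\mathbf i[y_1,x_2]z,\qquad-\mathbf i[y_2,x_1]z,\qquad[y_1,x_1],\qquad[y_2,x_2].$$
The relations (2) now follow from $s_{12}^{(\epsilon)}z=s_{12}^{(-\epsilon)}$ and $\mathbf i\,c(-\epsilon)=\omega a(\epsilon)-\bar\omega a(-\epsilon)$. The PBW theorem gives bijectivity.

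## 3. Untwisting along a normal subgroup

From now on $k=\mathbb C$. In this section $K$ is any reductive algebraic group, possibly disconnected. All $K$-modules are rational, and a *$K$-algebra* is an algebra on which $K$ acts rationally by automorphisms.

### 3.1. Preliminaries

Write $f\mapsto f_1\otimes f_2$ for the coproduct of the coordinate ring $\mathcal O(K)$. Write $a\mapsto a_0\otimes a_1$ for the coaction on a $K$-module, so that $z\cdot a=a_1(z)a_0$ for $z\in K$.

A *Hopf 2-cocycle* is a convolution-invertible bilinear form $J$ on $\mathcal O(K)$ satisfying $J(f,1)=J(1,f)=f(1)$ and
$$J(f_1g_1,h)J(f_2,g_2)=J(f,g_1h_1)J(g_2,h_2).\tag{7}$$
For finite $K$, this is the same as a Drinfeld twist of $\mathbb CK$. For diagonalisable $K$, it is an ordinary 2-cocycle on the character group.

For $K$-modules $X,Y$, the operator $J_{X,Y}(x\otimes y)=x_0\otimes y_0\,J(x_1,y_1)$ is invertible. Any equivariant bilinear product $(x,y)\mapsto xy$ between $K$-modules has a twist
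$$x*y=x_0y_0\,J(x_1,y_1).$$
By (7), an identity $(xy)w=x(yw)$ between equivariant products also holds for their twists. If $x$ or $y$ is invariant, then $x*y=xy$. The twist of a $K$-algebra $A$ is $A_J=(A,*)$.

Let $R$ be the twist of $\mathcal O(K)$ with respect to right translation. Thus
$$f*g=f_1g_1J(f_2,g_2),\qquad J(f,g)=(f*g)(1).$$
We regard $R$ as a $K$-algebra through *left* translation. Then $R^K=\mathbb C$. For a closed normal subgroup $Z$ we have $R^Z=\mathcal O(K/Z)_J$, and this algebra is commutative exactly when $J$ is symmetric on $\mathcal O(K/Z)$.

We use two standard facts.

*Gauge transformations.* Let $\theta$ be a linear bijection of $\mathcal O(K)$ that commutes with left translations and fixes $1$. It has the form $\theta(f)=f_1\gamma(f_2)$ with $\gamma$ convolution-invertible. The transported product $\theta^{-1}(\theta f*\theta g)$ comes from another cocycle $J'$. For every $K$-algebra $A$, the map $a\mapsto a_0\gamma(a_1)$ is an isomorphism $A_{J'}\to A_J$ preserving all $K$-stable subspaces.

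*Equivariant modules* [CPS]. Let $L\subset K$ be finite, and let $\mathfrak m\subset\mathcal O(K/L)$ be the ideal of the base point. The fibre functor $M\mapsto M/\mathfrak mM$ is an equivalence from $K$-equivariant $\mathcal O(K/L)$-modules to $L$-modules, and
$$M^K\cong(M/\mathfrak mM)^L.\tag{8}$$

**Lemma 3.1.** *Let $\rho:K\to GL_N(\mathbb C)$ be a representation on $X=\mathbb C^N$.*

1. *The matrix of coefficients $(\rho_{ij})$ is invertible in $M_N(R)$.*
2. *$R^{\oplus N}\cong X\otimes R$ as $K$-equivariant right $R$-modules.*
3. *The only $K$-stable ideals of $R$ are $0$ and $R$.*

*Proof.* Left $*$-multiplication by $\rho$ is a right $R$-linear endomorphism of $R^{\oplus N}$. It equals $J_{X,\mathcal O(K)}$ followed by ordinary multiplication by $\rho$, so it is bijective. This proves (1). Left translation by $z\in K$ sends the matrix $\rho$ to $\rho(z)^{-1}\rho$, so the same map gives (2).

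For a $K$-stable ideal $I$, this map restricts to an isomorphism $I^{\oplus N}\cong X\otimes I$. If $I\ne0$, choose $X$ with $(X\otimes I)^K\neq0$. Then $I^K\ne0$, so $1\in I$. ∎

### 3.2. The untwisting theorem

**Theorem 3.2.** *Let $Z$ be a finite normal subgroup of $K$ and let $A$ be a $K$-algebra. Suppose that $u:Z\to A^\times$ is a homomorphism with*
$$z\cdot a=u(z)au(z)^{-1},\qquad g\cdot u(z)=u(gzg^{-1})\qquad(z\in Z,\ g\in K,\ a\in A).$$
*If $J$ is symmetric on $\mathcal O(K/Z)$, then $A_J\cong A$. The isomorphism can be chosen to preserve every subspace that is stable under $K$ and under right multiplication by $u(Z)$.*

*Proof.* Put $\mathcal B=\mathcal O(K/Z)$. We are free to apply gauge transformations.

**Step 1: we may assume that $R^Z=\mathcal B$ as algebras.** The algebra $R^Z$ is nonzero, commutative and of countable dimension over $\mathbb C$. It therefore has a character $\gamma$. The map $f\mapsto f_1\gamma(f_2)$ is an equivariant algebra homomorphism $R^Z\to\mathcal B$. It is injective by Lemma 3.1(3) for $K/Z$. It is then bijective, because its source and target are the same $K$-module, whose isotypic components are finite-dimensional. Extend its inverse by the identity on a $K$-stable complement of $\mathcal B$, and use this as a gauge transformation.

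**Step 2: we may assume that**
$$J(f,g)=\sum_{z\in Z}J_z(f)\,g(z)\tag{9}$$
**for some linear forms $J_z$.** By Step 1, $R$ is an equivariant right $\mathcal B$-module. Let $M$ be its fibre, a $Z$-module.

By (8), $(X\otimes M)^Z\cong(X\otimes R)^K$ is finite-dimensional for every finite-dimensional $K$-module $X$. Every simple $Z$-module occurs in some $X$, so $M$ is finite-dimensional. Also $\dim M^Z=1$.

Take $X$ faithful. Lemma 3.1(2) gives $X\otimes M\cong M^{\oplus\dim X}$. For $1\ne z\in Z$, the trace of $z$ on $X$ differs from $\dim X$. Hence the character of $M$ vanishes away from $1$. Since $\dim M^Z=1$, the module $M$ is the regular representation.

The fibre of the untwisted module $\mathcal O(K)$ is also the regular representation. So there is an equivariant isomorphism of right $\mathcal B$-modules $\theta:\mathcal O(K)\to R$. Rescale it so that $\theta(1)=1$; it is then the identity on $\mathcal B$. After this gauge transformation, $f*b=fb$ for all $f\in\mathcal O(K)$ and $b\in\mathcal B$. Therefore
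$$J(f,gb)=(f*g*b)(1)=J(f,g)\,b(1).$$
The functions $b\in\mathcal B$ with $b(1)=0$ generate the ideal of $Z$ in $\mathcal O(K)$. This proves (9).

**Step 3: a homomorphism.** Put $\pi_z(a)=a_0J_z(a_1)$. By (9), every twisted product has the form
$$a*b=\sum_{z\in Z}\pi_z(a)\,(z\cdot b).$$
Substitute (9) into (7) and compare the coefficients of $h(w)$, for $w\in Z$. This gives
$$J_w(f_1g_1)J(f_2,g_2)=\sum_{zz'=w}J_z(f)\,g_1(z)J_{z'}(g_2).$$
Applied to the coactions of $a,b\in A$, it yields
$$\pi_w(a*b)=\sum_{zz'=w}\pi_z(a)\,\big(z\cdot\pi_{z'}(b)\big).$$
Define $\eta(a)=\sum_z\pi_z(a)u(z)$, which is the formula of [KM]. Then $\eta(1)=1$ and
$$\eta(a)\eta(b)=\sum_{z,z'}\pi_z(a)\big(z\cdot\pi_{z'}(b)\big)u(zz')=\eta(a*b).$$

**Step 4: bijectivity.** Choose a finite-dimensional $K$-module $X$ that contains $\mathbb CZ$ as a $Z$-summand. Put $Y=A\otimes_{\mathbb CZ}X$, where $Z$ acts on $A$ by right multiplication through $u$. Since $u$ is equivariant, $K$ acts diagonally on $Y$. The natural product $A\times X\to Y$ has twist
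$$a*x=\sum_z\pi_z(a)\otimes zx=\eta(a)\otimes x.$$
Suppose $\eta(a)=0$. Twisting the natural associative products gives, in $Y\otimes X^*$,
$$a*(x*\xi)=(a*x)*\xi=0\qquad(x\in X,\ \xi\in X^*).$$
The elements $x*\xi=J_{X,X^*}(x\otimes\xi)$ span $X\otimes X^*$. So $a*\Omega=0$ for the canonical element $\Omega\in X\otimes X^*$. As $\Omega$ is invariant, $a\Omega=0$. This says that $a\otimes x=0$ in $Y$ for every $x\in X$, and the choice of $X$ forces $a=0$.

Thus $\eta$ is injective. It maps into itself every subspace stable under $K$ and under right multiplication by $u(Z)$. Each such subspace, including $A$, is a union of finite-dimensional ones. So $\eta$ is bijective on each of them. ∎

## 4. Proof of Theorem B

Put $Z=K\cap W$ and $P=S(V)^W$, and let $T$ be the identity component of $K$. By Galois theory, the kernel of the action of $K$ on $P$ is $Z$.

Theorem 3.2, with $u$ the inclusion $Z\subset W\subset H^\times$, gives (d)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial. The other two implications need some preparation.

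### 4.1. Division rings of Cherednik algebras

Say that a $\mathbb C$-algebra $A$ has **property (N)** if, for every $N$, the following holds:

> If $a,b\in M_N(A)$, $ab=qba$ with $q\in\mathbb C^\times$, and $ab$ is not nilpotent, then $q$ is a root of unity.

This property passes to subalgebras and to matrix algebras.

**Lemma 4.1.** *Let $U$ be an $\mathbb N$-filtered $\mathbb C$-algebra such that $\operatorname{gr}U$ is a commutative noetherian domain. Let $D$ be its division ring of fractions.*

1. *$D$ has property (N). So does every commutative $\mathbb C$-algebra.*
2. *Every subalgebra of $D$ that satisfies a polynomial identity (PI) is commutative.*

*Proof.* The principal symbol is multiplicative on $U\setminus\{0\}$. It therefore extends to a homomorphism
$$\operatorname{sym}:D^\times\to\operatorname{Frac}(\operatorname{gr}U)^\times,$$
which is the identity on $\mathbb C^\times$. Its target is abelian.

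(1) The image of $(ab)^N$ on $D^N$ has some dimension $r>0$. It is stable under $a$ and $b$, and both act invertibly on it. Restrict $ab=qba$ to this subspace, and apply the Dieudonné determinant followed by $\operatorname{sym}$. The result is $q^r=1$.

Over a commutative algebra, a non-nilpotent matrix remains non-nilpotent over the residue field of some prime ideal. Over that field the same argument applies, with the ordinary determinant.

(2) By Posner's theorem, a PI subalgebra lies in a division subring $D_1\subset D$ that is finite-dimensional over its centre $F$. Suppose that $a\in D_1\setminus F$. After adding an element of $F$, we may assume that the minimal polynomial of $a$ over $F$, of degree $r$, has no term of degree $r-1$.

By Wedderburn's factorisation theorem [La, (16.9)], this polynomial is a product of linear factors $X-a_i$ with each $a_i$ conjugate to $a$. So $a_1+\dots+a_r=0$, while all $a_i$ have the same symbol. Clearing a common denominator gives $r$ nonzero elements of $U$ with the same symbol and with sum zero. This is impossible in characteristic zero. ∎

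### 4.2. Reduction to a finite group

Studying a twist through the algebra $R$ goes back to Movshev [Mo]. See Gelaki [Ge] for recent structural results on cocycles for reductive groups. We prove directly what we need.

**Lemma 4.2.** *Suppose that $P_J$ has property (N). Then there are a finite subgroup $L\subset K$ and a finite-dimensional $L$-algebra $E$ such that*
$$A_J\cong(A\otimes E)^L\qquad\text{for every }K\text{-algebra }A.$$

*Proof.* The coaction $\delta(a)=a_0\otimes a_1$ is an algebra isomorphism
$$\delta:A_J\to(A\otimes R)^K.\tag{10}$$
Indeed, the right side consists of the regular maps $K\to A$ of the form $g\mapsto g\cdot a$, and multiplicativity follows from the definitions. We now omit $*$ from products in $R$.

**Step 1: the grading of $R$.** Let $\Lambda$ be the character lattice of $T$, and let $R=\bigoplus_{\lambda\in\Lambda} R_\lambda$ be the weight decomposition. The algebra $R_0=\mathcal O(K/T)_J$ is finite-dimensional. Its radical is $K$-stable, so $R_0$ is semisimple by Lemma 3.1(3) for $K/T$.

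For each $\lambda$ there is a representation $\rho$, written in a basis of weight vectors, with a row whose entries lie in $R_\lambda$. By Lemma 3.1(1), $1\in R_\lambda R$, and hence $1\in R_\lambda R_{-\lambda}$. So $R$ is strongly graded, and each $R_\lambda$ is an invertible $R_0$-bimodule. In particular, $R_\lambda$ is finite-dimensional.

An invertible bimodule over a finite-dimensional semisimple $\mathbb C$-algebra is determined by a permutation of the simple factors. So there is a subgroup $\Lambda_1\subset\Lambda$ of finite index such that, for $\lambda\in\Lambda_1$, we have $R_\lambda=R_0w_\lambda$ for a unit $w_\lambda$ commuting with $R_0$.

Let $C$ be the centre of $R_0$, a product of copies of $\mathbb C$. The elements of $R_\lambda$ commuting with $R_0$ form $Cw_\lambda$. Therefore
$$w_\lambda w_{\lambda'}=q(\lambda,\lambda')w_{\lambda'}w_\lambda$$
for a bicharacter $q:\Lambda_1\times\Lambda_1\to C^\times$.

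**Step 2: $q$ has finite order.** The map
$$R_0\otimes P\to(P\otimes R)^T,\qquad f\otimes a\mapsto(1\otimes f)\delta(a)$$
is bijective. Indeed, it is $J_{\mathcal O(K/T),P}$ followed by its untwisted version. The latter sends a function $\varphi:K/T\to P$ to the function $g\mapsto g\cdot\varphi(gT)$, and is a bijection.

So $(P\otimes R)^T$ is a free right $P_J$-module of finite rank. Left multiplication embeds it in a matrix algebra over $P_J$, and it therefore has property (N).

Let $\lambda,\lambda'\in\Lambda_1$ be such that $P$ contains nonzero elements $f,f'$ of weights $-\lambda,-\lambda'$. Let $\epsilon$ be a primitive idempotent of $C$. The elements $f\otimes\epsilon w_\lambda$ and $f'\otimes\epsilon w_{\lambda'}$ lie in $(P\otimes R)^T$, and commute up to the $\epsilon$-component of $q(\lambda,\lambda')$. Their product is not nilpotent, because $P$ is a domain. Hence every component of $q(\lambda,\lambda')$ is a root of unity.

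The weights of $P$ form a monoid. This monoid generates a subgroup of finite index in $\Lambda$, since $T$ acts on $P$ with finite kernel. It follows that $q$ has finite order. In particular, $q$ is trivial on $\Lambda_2\times\Lambda_2$ for some subgroup $\Lambda_2\subset\Lambda_1$ of finite index.

**Step 3: central units.** We use the Miyashita action. For $\nu\in\Lambda$, write $1=\sum r_ir_i'$ with $r_i\in R_\nu$ and $r_i'\in R_{-\nu}$. If $w$ commutes with $R_0$, put $\nu(w)=\sum r_iwr_i'$. This is the unique element satisfying
$$\nu(w)\,r=r\,w\qquad\text{for all }r\in R_\nu .$$
By uniqueness, this defines an action of $\Lambda$ on the centraliser of $R_0$ by graded automorphisms. Its fixed ring is the centre of $R$.

For $\lambda\in\Lambda_2$, the element $w_\lambda$ is fixed by $\Lambda_2$. Its translates lie in $C^\times w_\lambda$, so they commute with one another. Their product over $\Lambda/\Lambda_2$ is a central unit of degree $[\Lambda:\Lambda_2]\lambda$. Thus the degrees of homogeneous central units form a subgroup of finite index in $\Lambda$.

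**Step 4: conclusion.** By Step 3, $R$ is a finite module over a central Laurent polynomial ring. So its centre $\mathcal Z$ is finitely generated, and $R$ is finite over $\mathcal Z$.

If $I\subset\mathcal Z$ is a nonzero $K$-stable ideal, then $IR=R$ by Lemma 3.1(3). Nakayama's lemma gives $I=\mathcal Z$. Hence $\operatorname{Spec}\mathcal Z$ is reduced and consists of a single orbit $K/L$.

The degree of a homogeneous central unit is trivial on $L\cap T$, since the unit does not vanish at the base point. Therefore $L\cap T$ is finite, and so is $L$. Put $E=R/\mathfrak mR$. The lemma follows from (10) and (8). ∎

### 4.3. Proof that (b) implies (c)

Suppose that $H_J$ is Morita equivalent to a rational Cherednik algebra $H'$. Let $e\in H$ and $e'\in H'$ be the averaging idempotents.

By the PBW theorem, $H'$ is prime noetherian and $\operatorname{gr}(e'H'e')$ is a commutative noetherian domain. Let $D$ be the division ring of fractions of $e'H'e'$. We use a standard fact of Goldie theory: if $A$ is prime noetherian with quotient ring $Q$, and $\epsilon\in A$ is a nonzero idempotent, then $\epsilon A\epsilon$ is an order in $\epsilon Q\epsilon$. In particular, the quotient ring of $H'$ is a matrix algebra over $D$.

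The idempotent $e$ is $K$-invariant, so
$$U:=e*H_J*e=(eHe)_J.$$
By Morita theory, $H_J$ is a corner of a matrix algebra over $H'$, and hence so is $U$. Thus $U$ is an order in $M_s(D)$ for some $s\geq1$. The map $f\mapsto fe$ embeds $P_J$ in $U$. By Lemma 4.1(1), $P_J$ has property (N), so Lemma 4.2 applies.

We claim that $s=1$. Let $S=S(V\oplus V^*)$. The connected graded algebra $S_J\cong(S\otimes E)^L$ is a finite module over the central noetherian subalgebra $S^L$. So it is noetherian and PI.

The Koszul resolution $S\otimes\bigwedge^\bullet(V\oplus V^*)$ of $\mathbb C$ is $K$-equivariant. Twisting the action makes it a finite resolution of $\mathbb C$ by graded $S_J$-modules. These modules are free because the operators $J_{X,Y}$ are invertible. Hence $S_J$ has finite global dimension.

By Stafford and Zhang [SZ, Corollary 1.2], a connected graded noetherian PI algebra of finite global dimension is a domain. So $S_J$ is a domain. The PBW filtration is $K$-stable and $\operatorname{gr}U=(S^W)_J\subset S_J$. Therefore $U$ is a domain, and $s=1$.

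Thus $P_J$ is a subalgebra of $D$. It is PI because it is also a subalgebra of $S_J$. By Lemma 4.1(2), it is commutative. ∎

### 4.4. Proof that (c) implies (d)

By Lemma 4.1(1), Lemma 4.2 applies. Put $L_0=L\cap Z$ and $E_0=E^{L_0}$. Then
$$P_J\cong(P\otimes E_0)^{L/L_0}.$$
The finite group $L/L_0$ acts faithfully on the irreducible variety $\operatorname{Spec}P$, so it has a free orbit. Evaluation at a point of this orbit maps $(P\otimes E_0)^{L/L_0}$ onto $E_0$. Hence $E_0$ is commutative.

Now apply Lemma 4.2 to $A=\mathcal O(K/Z)$, with $K$ acting by right translation. Since $L_0$ acts trivially on $A$, we get
$$A_J\cong(A\otimes E)^L\subset A\otimes E_0.$$
So $\mathcal O(K/Z)_J$ is commutative, which is (d). This completes the proof of Theorem B. ∎

## 5. Arbitrary braiding parameters

Let $\mathcal H_1,\dots,\mathcal H_\ell$ be complex algebras with the same parameter $\hbar$, each of one of two kinds:

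* the rational Cherednik algebra of an irreducible reflection group $W_a\subset GL(V_a)$;
* a negative braided Cherednik algebra $\underline H(\underline G)$, including those of Remark 2.3. In this case put $W_a=G$.

Choose $r_{ab}\in\mathbb C^\times$ for $a<b$. The *braided product* $\mathcal H$ is the space $\mathcal H_1\otimes\dots\otimes\mathcal H_\ell$, with the factors as subalgebras and
$$vw=r_{ab}^{\deg v\,\deg w}\,wv\qquad(v\in\mathcal H_a,\ w\in\mathcal H_b\text{ homogeneous},\ a<b).$$
Bazlov and Berenstein [BB1, Theorem 0.7] proved that these are braided Cherednik algebras. They also proved that, under a minimality assumption on the group, every braided Cherednik algebra has this form.

Put $W=\prod_aW_a$, and let $d_a$ be the number of scalar matrices in $W_a$. For $G(m,p,n)$ this number is $\frac mp\gcd(p,n)$. As usual, *category $\mathcal O$* consists of the finitely generated modules in which each vector is killed by all sufficiently long monomials in the $y$'s.

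**Theorem C.**

1. *$\mathcal H$ is a twist of a rational Cherednik algebra $H=H_{\hbar,c}(W)$ by a bicharacter of $\mathbb Z^\ell$. The parameter $c$ does not depend on the $r_{ab}$.*
2. *For fixed factors, the isomorphism class of $\mathcal H$ depends only on the numbers $r_{ab}^{d_ad_b}$.*
3. *If $r_{ab}^{d_ad_b}=1$ for all $a<b$, then $\mathcal H\cong H$. Otherwise $\mathcal H$ is not Morita equivalent to any rational Cherednik algebra.*
4. *If $\hbar\neq0$, then for all $r_{ab}$ the categories $\mathcal O$ of $\mathcal H$ and $H$ are equivalent, by a functor preserving underlying vector spaces. The same holds for their categories of finite-dimensional modules.*

*Proof.* (1) By Theorem A and Remark 2.3, each $\mathcal H_a$ is isomorphic, as a $\mathbb Z$-graded algebra, to a rational Cherednik algebra of $W_a$. Let $H$ be the ordinary tensor product of these algebras. Let $K=(\mathbb C^\times)^\ell$ act by scalars on the spaces $V_a$. Then $\mathcal H\cong H_J$, where
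$$J(\alpha,\beta)=\prod_{a<b}r_{ab}^{-\alpha_b\beta_a}\qquad(\alpha,\beta\in\mathbb Z^\ell).$$

(3) Here $Z=K\cap W=\prod_a\mu_{d_a}$, so $K/Z$ has character group $\bigoplus_a d_a\mathbb Z$. The bicharacter $J$ is symmetric on this lattice exactly when all $r_{ab}^{d_ad_b}=1$. Apply Theorem B.

(2) Let $J'$ come from parameters with the same powers $r_{ab}^{d_ad_b}$. Then $J'/J$ is symmetric on $\bigoplus_a d_a\mathbb Z$. The torus $K$ still acts on $H_J$ by automorphisms. The elements of $Z$ have degree zero, so they still act by conjugation. Theorem 3.2 gives $H_{J'}=(H_J)_{J'/J}\cong H_J$.

(4) By (6), the isomorphism $\mathcal H\cong H_J$ identifies the categories $\mathcal O$. The $a$-th factor of $H$ contains an Euler element
$$h_a\in\hbar^{-1}\sum_ix_iy_i+\mathbb CW_a,$$
where the sum is over dual bases of $V_a$ and $V_a^*$; see [GGOR]. It satisfies $[h_a,v]=\alpha_av$ for $v$ of degree $\alpha\in\mathbb Z^\ell$. The $h_a$ have degree zero, so they commute, and the same formulas hold in $H_J$.

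For either algebra, a module in category $\mathcal O$ has a finite filtration whose subquotients are generated by finite-dimensional $W$-stable subspaces killed by the $y$'s. Hence the $h_a$ act locally finitely on it. Give the joint generalised eigenspace with eigenvalues $(\lambda_a)$ the degree $(\lfloor\operatorname{Re}\lambda_a\rfloor)_a\in\mathbb Z^\ell$. This makes every object a graded module, and every morphism preserves degrees.

Now multiply the action of an element of degree $\alpha$ on a vector of degree $\beta$ by $J(\alpha,\beta)^{\pm1}$. This turns $H$-modules into $H_J$-modules and conversely. It preserves finite generation and the nilpotence condition, and it does not change the action of the $h_a$. The two functors are therefore mutually inverse.

Finally, finite-dimensional modules lie in category $\mathcal O$, because the $y$'s lower the eigenvalues of $\sum_ah_a$. ∎

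Problem 2 in the introduction of [BB1] asks for a description of category $\mathcal O$ of a braided Cherednik algebra, and for the parameters at which it has finite-dimensional objects. Part (4) reduces this problem entirely to the same problem for rational Cherednik algebras.

**Example.** Take $W=\mu_2\times\mu_2$ acting diagonally on $\mathbb C^2$, with $x_1x_2=r\,x_2x_1$. For all $\hbar$ and $c$, the braided Cherednik algebra is a rational Cherednik algebra exactly when $r\in\{\pm1,\pm\mathbf i\}$. The values $\pm\mathbf i$ occur even though every element of $W$ has eigenvalues $\pm1$.
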